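\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A short proof of the semifinite Beurling theorem]
{A short proof of the Beurling-Blecher-Labuschagne theorem for semifinite Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


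\begin{abstract}
In 2016, Sager described the $H^\infty$-invariant subspaces of $L^p(\cM,\tau)$ for
$0<p\le\infty$, where $H^\infty$ is a subdiagonal subalgebra of a semifinite von Neumann
algebra $\cM$. We give a short proof of this theorem which treats all exponents at once and
uses nothing about subdiagonal algebras beyond their definition. One orthogonal projection in
$L^2\oplus L^2$ replaces the factorization and maximality theorems on which the original proof
depends. The decomposition of an invariant subspace is then constructed directly in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orthonormal basis $\{\delta_m\}_{m\in\mathbb Z}$ of a Hilbert space $\cH$. The operators
whose matrices are lower triangular in this basis act by left multiplication on each Schatten
class $S^p(\cH)$. The following question, which Sager \cite{Sa} traces to McAsey, Muhly and
Saito \cite{MMS}, is a model for the subject of this paper.

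\begin{problem}\label{prob}
For $0<p<\infty$, which closed subspaces of $S^p(\cH)$ are invariant under this action?
\end{problem}

The commutative prototype is Beurling's theorem \cite{B}: \emph{the nonzero closed
shift-invariant subspaces of $H^2(\mathbb T)$ are the spaces $\psi H^2(\mathbb T)$ with $\psi$
inner.} Arveson's subdiagonal algebras \cite{Arv} include both $H^\infty(\mathbb T)$ and the
triangular operators. Building on work of Saito \cite{Sai} and of Nakazi and Watatani
\cite{NW}, Blecher and Labuschagne \cite{BL} proved a Beurling theorem for these algebras when
the trace is finite and $1\le p\le\infty$. Sager \cite[Theorems 4.5, 4.6 and 5.4]{Sa} extended
it to semifinite traces and all positive exponents, and applied it to Problem \ref{prob}. That
extension is the theorem we prove. The notation is explained in Section 2.

\begin{mainthm}
Let $\cM$ be a von Neumann algebra with a faithful, normal, semifinite trace $\tau$, and let
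$H^\infty$ be a semifinite subdiagonal subalgebra of $\cM$ with diagonal $\cD$. Let
$0<p\le\infty$, and let $\cK$ be a closed subspace of $L^p(\cM,\tau)$ (weak* closed if
$p=\infty$) with $H^\infty\cK\subseteq\cK$. Then there are a closed subspace $Y$ of
$L^p(\cM,\tau)$ (weak* closed if $p=\infty$) and partial isometries
$\{u_\lambda\}_{\lambda\in\Lambda}$ in $\cM$ such that
\begin{enumerate}
\item[(i)] $u_\lambda Y^*=0$ for every $\lambda$;
\item[(ii)] $u_\lambda u_\lambda^*\in\cD$ for every $\lambda$, and $u_\lambda u_\mu^*=0$
whenever $\lambda\ne\mu$;
\item[(iii)] $Y=[H_0^\infty Y]_p$;
\item[(iv)] $\cK=Y\oplus^{row}\bigl(\oplus^{row}_{\lambda\in\Lambda}H^pu_\lambda\bigr)$.
\end{enumerate}
\end{mainthm}

The proof in \cite{Sa} first decomposes the invariant subspaces of $L^2$. Five density
propositions then carry the decomposition from $L^2$ to $\cM$, from $\cM$ to $L^p$ for
$1\le p<\infty$, and from $L^2$ to $L^p$ for $p<1$. The argument uses Bekjan's semifinite Hardy
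space theory \cite{Be} and the Szeg\"o factorization theorem of Bekjan and Xu
\cite[Theorem 3.1]{BX}, which in turn uses Exel's maximality theorem \cite{Ex}. Related
theorems are known for unitarily invariant norms \cite{CHS,SL} and, for $p\ge1$, for maximal
subdiagonal algebras in more general von Neumann algebras \cite{L,BR,BL2,LX}. We do not consider
those settings here.

Our proof uses only Hilbert space geometry, the Hahn-Banach theorem, Zorn's lemma and the basic
properties of noncommutative $L^p$-spaces. It differs from the original in two ways.

First, we need no factorization theorem. Suppose for the moment that $\tau$ is finite. Given
$x\in L^2$, project $(I,0)$ onto the closure of the graph $\{(c,cx):c\in H^\infty\}$, and call
the result $(b,bx)$. A few lines show that
\[
\|b\|\le1,\qquad \|bx\|\le1,\qquad \|I-b\|_2\le\|x\|_2 .
\]
These three inequalities give the maximality of $H^\infty$ and both of the density statements
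that we use.

Second, no decomposition is carried from one exponent to another. We look for partial isometries
$u\in\cK$ with $uu^*\in\cD$ and $\cK u^*\subseteq H^p$. Each of them splits off the summand
$H^pu$ by right multiplication with the projection $u^*u$, whatever the value of $p$. It is
therefore enough to find one such $u\neq 0$ whenever $\cK\ne[H_0^\infty\cK]_p$.

Several ingredients are borrowed. The projection method is that of Helson and Lowdenslager
\cite{HL}, brought to subdiagonal algebras by Arveson. Obtaining bounded multipliers from the
graph of a multiplication operator is an idea from the theory of Smirnov classes; see Sarason
\cite{Sar} and Jury and Martin \cite{JM}. The use of analytic cut-offs in duality and bounded
approximation arguments is classical for function algebras \cite{G,SW}. Small exponents are
reached one factor at a time, as in \cite{BX}, and we localize by projections of finite trace,
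as in \cite{Be,Sa}. Wandering vectors are turned into partial isometries as in \cite{NW,BL}, and
a maximal family of them is used in \cite{Sa} for $p=2$. The maximality and density statements
are themselves known in substance \cite{Ex,Ji,Xu,Sai,Sa}. Our contribution is their short
derivation from Lemma \ref{lem:graph}, together with the direct construction in $L^p$.

Section 2 fixes notation and records two elementary lemmas. Section 3 proves the theorem.
Section 4 returns to Problem \ref{prob}.

\section{Preliminaries and Notation}

\subsection{$L^p$-spaces of semifinite von Neumann algebras}

Throughout, $\tau$ is a faithful, normal, semifinite trace on a von Neumann algebra $\cM$. For
$0<p<\infty$, we write $L^p=L^p(\cM,\tau)$ for the space of $\tau$-measurable operators $x$ with
$\|x\|_p=\tau(|x|^p)^{1/p}<\infty$. We put $L^\infty=\cM$, with the operator norm $\|\cdot\|$.
The elements of $\cM$ whose left (equivalently, right) support has finite trace form a
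self-adjoint ideal $\cI$, which is dense in $L^p$ for $p<\infty$.

We use the following standard facts \cite{FK,PX}. The predual of $\cM$ is $L^1$, under the
pairing $\tau(xy)=\tau(yx)$. The space $L^2$ is a Hilbert space with
$\langle x,y\rangle=\tau(xy^*)$. If $1/r=1/p+1/q$, then $\|xy\|_r\le\|x\|_p\|y\|_q$ (H\"older's
inequality), and by polar decomposition every element of $L^r$ is a product $xy$ with $x\in L^p$
and $y\in L^q$. In particular, if $e$ is a projection of finite trace and $r\le q$, then $eL^q$
embeds continuously in $L^r$.

\begin{notation}
When $p=\infty$, closures and limits in $L^p$ always refer to the weak* topology. The closure of
$S$ in $L^p$ is written $[S]_p$, and a product of two subspaces means the linear span of the
products of their elements. We say that $x$ \emph{annihilates} $S$ if $\tau(xs)=0$ for all
$s\in S$.
\end{notation}

Let $\cM$ act on $L^2$ by left multiplication. An increasing net of projections converges strong*
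to its supremum. A bounded net $(c_i)$ in $\cM$ with $\|c_i-c\|_2\to0$ converges strong* to
$c\in\cM$, as one sees by testing on $\cI$. These are the two cases in which we use the next
lemma.

\begin{lemma}\label{lem:conv}
If a bounded net $(c_i)$ in $\cM$ converges strong* to $c$, then $c_ix\to cx$ and $xc_i\to xc$
in $L^p$ for all $0<p\le\infty$ and $x\in L^p$.
\end{lemma}

\begin{proof}
For $p=\infty$, this is the separate weak* continuity of multiplication. Let $p<\infty$. By
taking adjoints and using density, it suffices to show that $y_i=(c_i-c)x\to0$ in $L^p$ when
$x\in\cI$. The $y_i$ are uniformly bounded and tend to $0$ in $L^2$. If $p\le2$, apply
H\"older's inequality to $y_i=y_if$, where $f$ is the right support of $x$. If $p>2$, use
$\|y_i\|_p^p\le\|y_i\|^{p-2}\|y_i\|_2^2$.
\end{proof}

\begin{definition}
A closed subspace $X$ of $L^p$ is the \emph{row sum} $\oplus^{row}_jX_j$ of closed subspaces
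$X_j$ if their linear span is dense in $X$ and $X_jX_k^*=0$ whenever $j\ne k$.
\end{definition}

\subsection{Arveson's Non-Commutative Hardy Space}

\begin{definition}
Let $H^\infty$ be a weak* closed unital subalgebra of $\cM$, and let $\Phi$ be a faithful normal
conditional expectation of $\cM$ onto the \emph{diagonal} $\cD=H^\infty\cap(H^\infty)^*$. We call
$H^\infty$ a \emph{semifinite subdiagonal subalgebra} if
\begin{enumerate}
\item $\tau$ is semifinite on $\cD$, and $\tau\circ\Phi=\tau$;
\item $\Phi$ is multiplicative on $H^\infty$;
\item $H^\infty+(H^\infty)^*$ is weak* dense in $\cM$.
\end{enumerate}
We put $H^p=[H^\infty\cap L^p]_p$ and $H_0^\infty=H^\infty\cap\ker\Phi$. A subspace $S$ is
\emph{invariant} if $H^\infty S\subseteq S$.
\end{definition}

Thus $H_0^\infty$ is an ideal of $H^\infty$, and $H^\infty=\cD+H_0^\infty$. Like any
trace-preserving expectation, $\Phi$ extends to an adjoint-preserving map of $L^1$ onto
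$L^1(\cD,\tau)$ with $\tau(a\Phi(x))=\tau(\Phi(a)x)$ for $a\in\cM$ and $x\in L^1$.

Let $\cE$ be the set of projections of finite trace in $\cD$. It is directed upward, and its
supremum is $I$ by (1). By Lemma \ref{lem:conv},
\begin{equation}\label{eq:local}
\lim_{e\in\cE}ex=\lim_{e\in\cE}xe=x\quad\text{in }L^p\qquad(x\in L^p,\ 0<p\le\infty).
\end{equation}
For $e\in\cE$, we have $\tau(ac)=\tau(\Phi(a)\Phi(c))$ when $a\in H^\infty$ and
$c\in eH^\infty e$. Since $eL^2e$ embeds continuously in $L^1$, it follows that
\begin{equation}\label{eq:orth}
\begin{aligned}
&\text{every element of $[eH^\infty e]_2$ annihilates $H_0^\infty$, and}\\
&\text{every element of $[eH_0^\infty e]_2$ annihilates $H^\infty$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ann}
\begin{enumerate}
\item[(i)] If $g=g^*\in L^1$ annihilates $H_0^\infty$, then $g\in L^1(\cD,\tau)$. In particular,
the spectral projections of $g$ lie in $\cD$.
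\item[(ii)] If $e\in\cE$ and $\xi\in eL^2e$ annihilates $H^\infty$, then
$\xi\in[eH_0^\infty e]_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a\in H^\infty$, we have $\tau(a(g-\Phi(g)))=\tau((a-\Phi(a))g)=0$. Being self-adjoint,
$g-\Phi(g)$ annihilates $(H^\infty)^*$ as well, so it is zero by (3).

(ii) Let $\eta$ be the component of $\xi$ orthogonal to $[eH_0^\infty e]_2$. Then
$\eta\in eL^2e\subseteq L^1$ annihilates $H^\infty$ by \eqref{eq:orth}, and it annihilates
$(H_0^\infty)^*$ by orthogonality. Hence $\eta=0$ by (3).
\end{proof}

\section{Beurling-Blecher-Labuschagne Theorem for Semifinite Hardy Spaces, $0<p\le\infty$}

\subsection{Main Result}
From now on, $H^\infty$ is a semifinite subdiagonal subalgebra of $\cM$, and $0<p\le\infty$.

\begin{theorem}\label{thm:main}
Let $\cK$ be a closed invariant subspace of $L^p$. Then there are a closed subspace $Y$ of $L^p$
and partial isometries $\{u_\lambda\}_{\lambda\in\Lambda}$ in $\cM$ such that
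\begin{enumerate}
\item[(i)] $u_\lambda Y^*=0$ for every $\lambda$;
\item[(ii)] $u_\lambda u_\lambda^*\in\cD$ for every $\lambda$, and $u_\lambda u_\mu^*=0$
whenever $\lambda\ne\mu$;
\item[(iii)] $Y=[H_0^\infty Y]_p$;
\item[(iv)] $\cK=Y\oplus^{row}\bigl(\oplus^{row}_{\lambda\in\Lambda}H^pu_\lambda\bigr)$.
\end{enumerate}
\end{theorem}

\subsection{Some lemmas}

\begin{lemma}\label{lem:graph}
Let $e\in\cE$ and $x\in L^2$. There is $b\in e\cM e$ with
\[
\|b\|\le1,\qquad\|bx\|\le1,\qquad\|e-b\|_2\le\|x\|_2,
\]
and there is a sequence $(c_k)$ in $eH^\infty e$ with $c_k\to b$ and $c_kx\to bx$ in $L^2$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\{(c,cx):c\in eH^\infty e\}$ in $L^2\oplus L^2$, and let $(b,y)$ be the
orthogonal projection of $(e,0)$ onto $G$. Choose $c_k\in eH^\infty e$ with
$(c_k,c_kx)\to(b,y)$. By H\"older's inequality, $c_kx\to bx$ in $L^1$, so $y=bx$. Since
$(e,ex)\in G$, we have $\|e-b\|_2\le\|ex\|_2\le\|x\|_2$.

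It remains to prove that the positive operator $g=bb^*+yy^*\in eL^1e$ satisfies $g\le e$. For
$a\in H^\infty$, the pair $(eab,eay)$ lies in $G$, and so it is orthogonal to $(b-e,y)$. This
says that
\begin{equation}\label{eq:key}
\tau(ag)=\tau(ab)\qquad(a\in H^\infty).
\end{equation}
By \eqref{eq:orth}, the right side vanishes for $a\in H_0^\infty$. By Lemma \ref{lem:ann}(i), the
spectral projection $f=\chi_{(1,\infty)}(g)\le e$ therefore lies in $\cD$. Taking $a=f$ in
\eqref{eq:key} gives
\[
\tau(fg)=\tau(fb)\le\|f\|_2\|fb\|_2\le\tau(f)^{1/2}\tau(fg)^{1/2}.
\]
Thus $\tau(fg)\le\tau(f)$, which by the definition of $f$ forces $f=0$.
\end{proof}

On the circle, with $e=1$, the element $b$ is $\overline{k(0)}\,k$, where $k$ is the outer
function with $|k|^2=(1+|x|^2)^{-1}$. In general we have yet to show that $b\in H^\infty$. This
follows from the maximality theorem \cite{Ex,Ji,Xu}, which we now deduce from the lemma itself.

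\begin{proposition}\label{prop:max}
If $y\in\cM$ annihilates $H_0^\infty\cap\cI$, then $y\in H^\infty$.
\end{proposition}

\begin{proof}
By the Hahn-Banach theorem, it suffices to show that $\tau(hy)=0$ for each $h\in L^1$ that
annihilates $H^\infty$. Write $h=xz$ with $x,z\in L^2$, and fix $e\in\cE$. For $n\ge1$, let $b_n$
and $(c_{n,k})_k$ be given by Lemma \ref{lem:graph} for $x/n$. Since $b_nx$ is bounded,
$b_nhe=(b_nx)ze$ lies in $eL^2e$. For $a\in H^\infty$,
\[
\tau(b_nhea)=\lim_k\tau(c_{n,k}x\,zea)=\lim_k\tau(h\,eac_{n,k})=0.
\]
Lemma \ref{lem:ann}(ii) gives $b_nhe\in[eH_0^\infty e]_2$, and hence $\tau(b_nhey)=0$ by the
hypothesis on $y$. As $n\to\infty$, Lemma \ref{lem:conv} gives $\tau(ehey)=0$. Now let $e$
increase to $I$.
\end{proof}

\begin{corollary}\label{cor:cutoff}
Let $e\in\cE$, and let $x_n\to0$ in $L^2$. There are $b_n\in eH^\infty e$ such that
$\|b_nx_n\|\le1$ for all $n$, and $b_nx\to ex$ in $L^p$ for all $x\in L^p$.
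\end{corollary}

\begin{proof}
Let $b_n$ be given by Lemma \ref{lem:graph} for $x_n$. It annihilates $H_0^\infty$ by
\eqref{eq:orth}, so $b_n\in H^\infty$ by Proposition \ref{prop:max}. The convergence follows from
Lemma \ref{lem:conv}.
\end{proof}

\subsection{Dense subspaces}

\begin{proposition}\label{prop:dense}
\begin{enumerate}
\item[(i)] If $\cK$ is a closed invariant subspace of $L^p$, then $\cK=[\cK\cap\cI]_p$.
\item[(ii)] If $S$ is an invariant subspace of $\cI$, then $[S]_2\cap\cI\subseteq[S]_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $Z=[\cK\cap\cI]_p$. We show by induction on $m\ge0$ that $\cK\cap L^{2/m}\subseteq Z$,
where $L^{2/0}=\cM$. Let $x\in\cK\cap L^{2/m}$. By \eqref{eq:local}, it is enough to show that
$ex\in Z$ for each $e\in\cE$. If $m=0$, then $ex\in\cK\cap\cI$. If $m\ge1$, write $x=yz$ with
$y\in L^2$ and $z\in L^{2/(m-1)}$, and apply Corollary \ref{cor:cutoff} to $x_n=y/n$. Then
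\[
b_nx=(b_ny)z\in\cK\cap L^{2/(m-1)}\subseteq Z,
\]
and $b_nx\to ex$ in $L^p$. This completes the induction.

Now choose $m$ with $2/m\le p$. For every $x\in\cK$ and $e\in\cE$, we have
$ex\in\cK\cap L^{2/m}\subseteq Z$. Hence $x\in Z$ by \eqref{eq:local}.

(ii) Let $x\in[S]_2\cap\cI$ and $e\in\cE$. Choose $s_n\in S$ with $\|s_n-x\|_2\le n^{-2}$, and
apply Corollary \ref{cor:cutoff} to $x_n=n(s_n-x)$. Then
\[
\|b_ns_n-b_nx\|_p=n^{-1}\|eb_nx_n\|_p\le n^{-1}\|e\|_p .
\]
So the elements $b_ns_n$ of $S$ converge to $ex$ in $L^p$, and $x\in[S]_p$ by \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first find a single partial isometry.

\begin{lemma}\label{lem:one}
Let $\cK$ be a closed invariant subspace of $L^p$ with $\cK\ne[H_0^\infty\cK]_p$. Then there is a
nonzero partial isometry $u\in\cM$ such that
\begin{equation}\label{eq:good}
u\in\cK,\qquad uu^*\in\cD,\qquad \cK u^*\subseteq H^p .
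\end{equation}
\end{lemma}

\begin{proof}
Let $S=\cK\cap\cI$, so that $\cK=[S]_p$ by Proposition \ref{prop:dense}(i). Both $S$ and
$H_0^\infty S$ are invariant subspaces of $\cI$. If $[S]_2=[H_0^\infty S]_2$, then Proposition
\ref{prop:dense}(ii) gives $S\subseteq[H_0^\infty S]_p$, and so $\cK=[H_0^\infty\cK]_p$, contrary
to hypothesis. Hence there is a nonzero $w\in[S]_2$ orthogonal to $H_0^\infty S$. By continuity,
\begin{equation}\label{eq:wander}
\tau(asw^*)=0\qquad(a\in H_0^\infty,\ s\in[S]_2).
\end{equation}
Taking $s=w$ and using Lemma \ref{lem:ann}(i), we get $ww^*\in L^1(\cD,\tau)$.

Choose $\varepsilon>0$ with $e=\chi_{(\varepsilon,\infty)}(ww^*)\ne0$; then $e\in\cE$. Let
$d=\varphi(ww^*)\in\cD$, where $\varphi(t)=t^{-1/2}$ for $t>\varepsilon$ and $\varphi(t)=0$
otherwise. Put $u=dw$. Then $uu^*=e$, so $u$ is a nonzero partial isometry in $[S]_2\cap\cI$, and
$u\in\cK$ by Proposition \ref{prop:dense}(ii).

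For $s\in S$ and $a\in H_0^\infty$, equation \eqref{eq:wander} gives
$\tau(asu^*)=\tau((da)sw^*)=0$. By Proposition \ref{prop:max},
$su^*\in H^\infty\cap\cI\subseteq H^p$. Since $S$ is dense in $\cK$, we conclude that
$\cK u^*\subseteq H^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Zorn's lemma, there is a maximal family $\{u_\lambda\}_{\lambda\in\Lambda}$, possibly empty,
of nonzero partial isometries satisfying \eqref{eq:good} whose initial projections
$q_\lambda=u_\lambda^*u_\lambda$ are mutually orthogonal. Then (ii) holds. Put
\[
q=I-\sum_{\lambda\in\Lambda}q_\lambda,\qquad Y=\cK q .
\]
Since $u_\lambda q=0$, (i) holds.

We have $H^\infty u_\lambda\subseteq\cK$, and hence $H^pu_\lambda\subseteq\cK$ by continuity.
Together with \eqref{eq:good}, this gives
\[
\cK q_\lambda=(\cK u_\lambda^*)u_\lambda\subseteq H^pu_\lambda
\subseteq\{x\in\cK:x=xq_\lambda\}\subseteq\cK q_\lambda .
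\]
So these spaces coincide, and they are closed subspaces of $\cK$. By Lemma \ref{lem:conv}, every
$x\in\cK$ satisfies
\[
x=xq+\sum_{\lambda\in\Lambda}xq_\lambda,
\]
where the net of finite partial sums converges in $L^p$. In particular $xq\in\cK$, so
$Y=\{x\in\cK:x=xq\}$ is a closed invariant subspace of $\cK$. The same expansion, together with
(i) and (ii), proves (iv).

Suppose that (iii) fails. Lemma \ref{lem:one}, applied to $Y$, gives a nonzero partial isometry
$u\in Y$ with $uu^*\in\cD$ and $Yu^*\subseteq H^p$. Since $u=uq$, its initial projection is
orthogonal to every $q_\lambda$, and $\cK u^*=\cK qu^*=Yu^*\subseteq H^p$. Thus $u$ can be added
to the family, which contradicts maximality.
\end{proof}

\section{Invariant Subspaces for Analytic Crossed Products}

For completeness, we recall how the theorem answers Problem \ref{prob}, following
\cite[Section 6]{Sa}. Suppose that
\begin{equation}\label{eq:shift}
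H_0^\infty=vH^\infty\quad\text{for a unitary $v$ which, with $\cD$, generates $\cM$.}
\end{equation}
This holds for the analytic crossed product $\cD\rtimes_\alpha\mathbb Z_+$ by a trace-preserving
automorphism $\alpha$, with $v$ the unitary implementing $\alpha$. It also holds for the lower
triangular subalgebra of $B(\cH)$, where $v\delta_m=\delta_{m+1}$ and $L^p=S^p(\cH)$.

\begin{corollary}\label{cor:cross}
If \eqref{eq:shift} holds, then the space $Y$ in Theorem \ref{thm:main} equals $L^pq$ for a
projection $q\in\cM$ with $u_\lambda q=0$ for all $\lambda$. Thus
\[
\cK=L^pq\oplus^{row}\bigl(\oplus^{row}_{\lambda\in\Lambda}H^pu_\lambda\bigr).
\]
\end{corollary}

\begin{proof}
We have $Y=[vH^\infty Y]_p=vY$, so $Y$ is a left module over the $*$-algebra generated by $\cD$
and $v$. Kaplansky's density theorem and Lemma \ref{lem:conv} give $\cM Y\subseteq Y$. Now apply
Theorem \ref{thm:main} to $Y$, with $\cM$ itself as the subdiagonal algebra and $\Phi$ the
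identity map. Since $\ker\Phi=0$, we obtain $Y=\oplus^{row}_jL^pw_j$ for partial isometries $w_j$
with mutually orthogonal initial projections. Hence $Y=L^pq$ with $q=\sum_jw_j^*w_j$. Finally,
$u_\lambda Y^*=0$ gives $u_\lambda q=0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Sa}, the projection $q$ of this corollary is said to lie in $\cD$.
That cannot be required. Take $\cK=S^p(\cH)r$, where $r$ is the projection onto
$\mathbb C(\delta_0+\delta_1)$. Then $q\le r$, so a diagonal $q$ is zero. It would follow that
$\cK=H^pu$ for a single partial isometry $u$ with range $\mathbb C\delta_j$ for some $j$. But
every operator in $H^pu$ has range orthogonal to $\delta_{j-1}$, which is not true of $\cK$. This
does not affect the main theorem of \cite{Sa}.
\end{remark}

\end{document}
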